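\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bs}{\mathbf s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
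\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}

\title[Gluing Higgs bundles for real groups]{Gluing Higgs bundles for real reductive groups over complex connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected linear real reductive group. We determine which solutions of the $G$-Hitchin equations over a stable nodal curve are limits of solutions over the nearby smooth curves, and which topological types these solutions can have. The only condition is that the solution be tame and that its weights and semisimple residues match at each node, up to conjugation in the maximal compact subgroup of $G$. For semisimple $G$ and generically semisimple Higgs fields with matching data, we also give a necessary and sufficient condition for the Higgs bundles to glue without being deformed. When it holds, they glue to a polystable $G$-Higgs bundle for every size of the necks. This extends the gluing theorem of G.~Kydonakis for $\mathrm{Sp}(4,\R)$.
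\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear real reductive group with Cartan decomposition $\fg=\fh\oplus\fm$ and maximal compact subgroup $H$. Over a closed Riemann surface, non-abelian Hodge theory identifies reductive representations of the fundamental group into $G$, solutions of the $G$-Hitchin equations, and polystable $G$-Higgs bundles \cite{Co,Do,GGM,Hi,Si88}. Representations can be assembled from representations of subsurfaces, as in the hybrid representations of O.~Guichard and A.~Wienhard \cite{GW}. The gluing problem asks for the corresponding operation on solutions and on Higgs bundles.

G.~Kydonakis \cite{Ky1} proved a gluing theorem for $G=\mathrm{Sp}(4,\R)$. It starts from two polystable parabolic Higgs bundles whose solutions agree near the punctures with opposite diagonal models, and produces a polystable Higgs bundle over a complex connected sum which agrees with the given ones. The proof requires long necks, and inverts a linearized operator by a computation specific to the group and to the residue. The method was applied to $\mathrm{SO}(p,p+1)$ in \cite{Ky2}. It builds on work of J.~Swoboda \cite{Sw}, who showed that an $\mathrm{SL}(2,\C)$-solution over a nodal curve is a limit of smooth solutions, provided that it has matching diagonal models with nonzero residues and that $\det\Phi$ has a simple zero. For the Hitchin components of $\mathrm{PSL}(2,\R)$ and $\mathrm{SL}(3,\R)$, degenerations of this kind were studied by M.~Wolf \cite{Wo} and J.~Loftin \cite{Lo}.

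In this article we replace these hypotheses by necessary and sufficient conditions. Let $X$ be a connected nodal curve, $X^\times$ the complement of its nodes, and $X_t$ the smooth curve obtained by opening each node $e$ according to $zw=t_e$, where $0<|t_e|<1$. A connected sum $X_1\#X_2$ along $s$ pairs of points is a special case. Our initial datum is a solution over $X^\times$. The solutions attached to polystable parabolic $G$-Higgs bundles \cite{BGM,Si90} are \emph{tame}, meaning that the eigenvalues of $\Phi$ have at most simple poles.

At each puncture a tame solution has a limit, which is a commuting triple $(k,a,b)\in H\times\fm\times\fm$. Here $k$ records the parabolic weights and $a-ib$ the semisimple part of the residue. A \emph{matching} $c$ is a choice, at each node, of an element of $H$ conjugating $(k_+^{-1},-a_+,-b_+)$ to $(k_-,a_-,b_-)$. It determines a topological type $d(c)\in\pi_1(H)$. Our first result has the same conclusion as the theorem of \cite{Ky1}.

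\begin{theorem}[Theorem \ref{exact}]\label{A}
Let $G$ be semisimple and let $X$ have arithmetic genus at least $2$. Consider a tame solution over $X^\times$ with a matching $c$ and with generically semisimple Higgs field $\Phi$. If the eigenvalues of $\Phi$ are constant multiples of $dz/z$ on each plumbing disk, then for every $t$ there is a polystable $G$-Higgs bundle over $X_t$, of type $d(c)$, which agrees with the initial data. Otherwise, there is no $t$ for which a $G$-Higgs bundle over $X_t$ agrees with them.
\end{theorem}

Thus the group, the weights, the semisimple residue and the size of the necks are all arbitrary. The converse shows, however, that general initial data have to be deformed in order to be glued. For such data the question is whether they are limits of smooth solutions, and our main result answers it.

\begin{theorem}[Theorem \ref{main}]\label{B}
Let $G$ be any connected linear real reductive group. Suppose that no component of $X^\times$ is a once-punctured sphere, as is the case when $X$ is stable. A solution of the $G$-Hitchin equations over $X^\times$ is a limit of solutions over $X_t$ as $t\to0$ if and only if it is tame and admits a matching. The topological types that can be prescribed for the solutions over $X_t$ are exactly the classes $d(c)$.
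\end{theorem}

The solution may be reducible, the nilpotent parts of its residues on the two sides of a node may be unrelated, and the parameters $t_e$ may tend to zero at unrelated rates. The statement for a real group does not follow from the statement for its complexification. Example \ref{cone} is a real solution which is a limit of complex solutions but not of real ones.

The proof of Theorem \ref{B} uses no linearized operator. Its analytic ingredient is an estimate comparing two metrics on a flat bundle modulo gauge, which is insensitive to automorphisms and to the lengths of the necks. It combines a variant of identities of Donaldson and Simpson \cite{Do,Si88} with bounded test functions, as used for scalar equations with $L^1$ data \cite{BG}. Its algebraic ingredient removes the nilpotent residues by perturbing the weights of a filtered local system, a device due to T.~Mochizuki \cite{Mo}. Here the perturbation must stay in $G$, preserve polystability, and agree across every node. We show that the sum of the positive restricted roots always provides such a perturbation.

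Sections 2 and 3 fix the setting and describe the ends of a tame solution. Section 4 contains the estimate, and Section 5 the deformation of the initial data. The two theorems are proved in Section 6. Section 7 treats topological invariants and examples.

\section{$G$-Higgs bundles and the Hitchin equations}

\subsection{The equations}
Throughout, $G$ is the identity component of a real algebraic subgroup of $\mathrm{GL}(n,\R)$ which is stable under transposition. Thus $H=G\cap\mathrm O(n)$ is connected and $\fm$ consists of the symmetric matrices in $\fg$. A subalgebra stable under transposition is called \emph{self-adjoint}. The complex linear Cartan involution of $\fg^\C$ is denoted by $\Theta$.

A \emph{solution} $\bs$ over a Riemann surface consists of a principal $H$-bundle $P$, a connection $A$ and a form $\psi\in\Omega^1(P(\fm))$, such that $D=d_A+\psi$ is flat and $d_A^*\psi=0$. With $\Phi=\psi^{1,0}$, these are the equations
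\[F_A+[\Phi,\Phi^*]=0,\qquad \bar\partial_A\Phi=0.\]
The underlying $G$-Higgs bundle is $(E,\Phi)$, where $E=P\times_HH^\C$. We write $V=P\times_H\C^n$, and $h$ for its hermitian metric. The \emph{rotations} $\Phi\mapsto e^{i\alpha}\Phi$ take solutions to solutions.

A reduction of a flat $G$-bundle to $H$ is called a \emph{$G$-metric}. It defines a pair $(A,\psi)$, and is \emph{harmonic} if this pair is a solution. Equivalently, the associated equivariant map to $G/H$ is harmonic. Over a closed surface, a flat $G$-bundle with reductive holonomy has a harmonic $G$-metric \cite{Co,Do,La}.

In a conformal coordinate $\zeta=\tau+i\theta$, write $\psi=\psi_\tau d\tau+\psi_\theta d\theta$ and $\Phi=\varphi\,d\zeta$, so that $\varphi=\frac12(\psi_\tau-i\psi_\theta)$. With $\Delta=\partial_\tau^2+\partial_\theta^2$, the equations give
\begin{equation}\label{bochner}
F_{\tau\theta}=-[\psi_\tau,\psi_\theta],\qquad \tfrac12\Delta|\psi|^2=|\nabla\psi|^2+2|[\psi_\tau,\psi_\theta]|^2 .
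\end{equation}
In particular $|\psi|$ is subharmonic. By Uhlenbeck's theorem and elliptic regularity, a bound on $|\psi|$ gives interior bounds on all covariant derivatives of $\psi$, and smooth subconvergence modulo gauge.

\begin{lemma}\label{weak}
If a sequence of solutions converges to a solution in $L^1_{\mathrm{loc}}$, then it converges to it smoothly on compact sets, modulo gauge.
\end{lemma}

\begin{proof}
By subharmonicity the forms $\psi_j$ are locally bounded. So every subsequence subconverges smoothly on a given compact set, after gauge transformations $g_j$. Since $H$ is compact and the connections are bounded in $L^1$ in both gauges, the $g_j$ are bounded in $L^\infty\cap W^{1,1}$. A subsequence converges almost everywhere to a gauge transformation which intertwines the two smooth limits, and which is therefore smooth.
\end{proof}

\subsection{Polystability}\label{stab}
We recall the definition from \cite{GGM}, for semisimple $G$ and a closed surface. An element $s\in i\fh$ filters $\fg^\C$ by the sums of the eigenspaces of $\ad s$ with eigenvalues $\le\lambda$. A holomorphic reduction of $E$ to the stabilizer of this filtration gives subbundles $F_\lambda\subset E(\fg^\C)$. The fibers of $F_0$ are $\Theta$-stable parabolic subalgebras, and they determine the reduction. The \emph{degree} of the reduction is $-\int\deg F_\lambda\,d\lambda$.

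The pair $(E,\Phi)$ is \emph{polystable} if every such reduction with $\Phi\in H^0(F_0\otimes K)$ has degree $\ge0$, and those of degree zero come from a reduction of $(E,\Phi)$ to the Levi subgroup. The last condition means that the $F_\lambda$ are defined by a holomorphic section of $E(\fh^\C)$ which is pointwise conjugate to $s$ and commutes with $\Phi$.

\subsection{Complex connected sums}
Let $X$ be a connected compact curve with at least one node and no other singularities. Each node $e$ has two branches $p=e^\pm$. Fix coordinates $z_p$, defined on neighborhoods of disjoint closed unit disks in the normalization. Writing $z_p=\exp(-\zeta)$ turns each punctured disk into a half-cylinder $\{\tau\ge0\}$, which we call an \emph{end} of $X^\times$.

For $t=(t_e)$ with $0<|t_e|<1$, put $T_e=-\log|t_e|$. Let $U_t\subset X^\times$ be obtained by removing $\{\tau\ge T_e\}$ from both ends at each node $e$. The curve $X_t$ is the quotient of $U_t$ in which the two annuli $\{0<\tau<T_e\}$ are identified by $z_{e^+}z_{e^-}=t_e$. Their common image is the \emph{neck} $\Omega_e$.

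The compact set $K_j=X^\times\setminus\{\tau>j\}$ embeds in $X_t$ for small $t$. For a solution $\bs$ over $X^\times$, and a solution $\bs'$ over $X^\times$ or $X_t$, let $\delta_j$ be the infimum of $\|D-D'\|_{L^1(K_j)}$ over all identifications of the $H$-bundles over $K_j$. Put $\delta_j=1$ if $K_j$ does not embed, and set
\[\delta(\bs,\bs')=\sum_{j\ge1}2^{-j}\min(1,\delta_j).\]
\emph{Convergence} of solutions means convergence for $\delta$. By Lemma \ref{weak}, this is smooth convergence modulo gauge on every compact subset of $X^\times$.

\section{Tame solutions}

\subsection{The local model}
A solution over $X^\times$ is \emph{tame} if the eigenvalues of $\varphi$ are bounded on every end. Simpson's main estimate \cite[\S2]{Si90} then gives $|\psi|=O(1)$ and $|F_A|=O(\tau^{-2})$ in the cylindrical metric. On each end we use a \emph{radial gauge}, in which $A=A_\theta\,d\theta$.

\begin{lemma}\label{limit}
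For a tame solution, $A_\theta$, $\psi_\tau$ and $\psi_\theta$ converge in $C^\infty(S^1)$ as $\tau\to\infty$. The limits of $\psi_\tau$ and $\psi_\theta$ commute and are parallel for the limiting connection $A_\infty$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\varphi$ extends holomorphically over $z=0$, so its roots $\mu_i$ converge exponentially in $\tau$. Henrici's inequality \cite{He} gives
\[0\le|\varphi|^2-\sum|\mu_i|^2\le C|[\varphi,\varphi^*]|=O(\tau^{-2}).\]
Hence $m(\tau)=\int|\psi|^2d\theta$ equals $m(\infty)+O(\tau^{-2})$. By \eqref{bochner} the function $m$ is convex. So $m'=O(\tau^{-3})$, and therefore $\int_{\tau\ge R}|\nabla\psi|^2=O(R^{-3})$.

All covariant derivatives of $\psi$ are bounded, so interpolation gives $|\nabla^j\psi|=O(\tau^{-5/4})$ for every $j\ge1$. The same bound holds for $F_{\tau\theta}=\partial_\tau A_\theta$ and its covariant derivatives. These bounds are integrable in $\tau$, and the lemma follows.
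\end{proof}

The limit is a translation invariant solution on $\R\times S^1$, called the \emph{model} at $p$. It is determined by the commuting \emph{triple} $(k,a,b)$, where $k$ is the holonomy of $A_\infty$ and $a,b$ are the limits of $\psi_\tau,\psi_\theta$ at $\theta=0$. Let $\fg_p\subset\fg$ be the centralizer of the triple. Its elements are regarded as parallel sections of the model. The holonomy of $D$ around the circle at height $\tau$ converges to
\[\gamma_\infty=k\exp(-2\pi b).\]

We call a solution \emph{non-resonant} if at every end $a$ is a polynomial in $b$. Then $k$, $a$ and $b$ are polynomials in $\gamma_\infty$, and $\fg_p$ is the centralizer of $\gamma_\infty$. A rotation replaces $b$ by $b\cos\alpha-a\sin\alpha$, so all but finitely many rotations of a tame solution are non-resonant.

\subsection{Matchings}\label{match}
\begin{definition}
Let $(k_\pm,a_\pm,b_\pm)$ be the triples of a tame solution at $e^\pm$. A \emph{matching} is a family $c=(c_e)$ of elements of $H$ such that, at every node,
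\[(k_-,a_-,b_-)=c_e\,(k_+^{-1},-a_+,-b_+)\,c_e^{-1}.\]
\end{definition}

Let $\hat X$ be the closed oriented surface obtained by adding a circle at infinity to each end, and identifying the circles of $e^+$ and $e^-$ by $\theta\mapsto-\theta$. By parallel transport, $c_e$ identifies the limiting bundles with connection on these circles. We obtain an $H$-bundle over $\hat X$, and denote its class by $d(c)\in H^2(\hat X,\pi_1(H))=\pi_1(H)$. Let $\cT$ be the set of all the classes $d(c)$.

The choices of $c_e$ form a torsor under the centralizer $H_e\subset H$ of $(k_+,a_+,b_+)$. An element $x\in H_e$ defines a parallel automorphism of the bundle on the circle, hence a loop in $H$. Its class $\ell_e(x)\in\pi_1(H)$ depends only on the conjugacy class of $(k_+,x)$, and $\ell_e$ is a homomorphism which factors through $\pi_0(H_e)$. Therefore $\cT$, if nonempty, is a coset of the finite group
\[\Lambda=\sum_e\ell_e(H_e)\subset\pi_1(H).\]

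\subsection{Flat frames}\label{frames}
Fix a non-resonant tame solution and a component $Y$ of $X^\times$. Let $\cA$ be the algebra of endomorphisms of $V|_Y$ which are $A$-parallel and commute with $\psi$. It is closed under adjoints. Choose the radial gauges so that the frames along the rays $\theta=0$ of the ends of $Y$ are related by $A$-parallel transport. Then $\cA$ is one and the same algebra of constant matrices on all these rays. Put $\fz=\cA\cap\fg$, and let $G'$ be the centralizer of $\cA$ in $G$, with Lie algebra $\fg'$. Both $\fz$ and $\fg'$ are self-adjoint and algebraic, and $\fz\subset\fg_p$.

\begin{lemma}\label{frame}
Along the ray of an end $p$ of $Y$ there is a $D$-parallel frame $f(\tau)\in G'$ with the following properties.
\begin{enumerate}
\item The monodromy in this frame is $\gamma_\infty\exp N$, with $N\in\fg'\cap\fg_p$ nilpotent.
\item $\log\|(f(\tau)e^{\tau a})^{\pm1}\|=o(\tau)$.
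\item $N$ belongs to an $\mathfrak{sl}_2$-triple in $\fg'\cap\fg_p$ whose semisimple element is symmetric. The triple is zero if $N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma(\tau)\in G'$ be the holonomy of $D$ at height $\tau$. Then $\gamma\to\gamma_\infty$ and $\dot\gamma=-[\psi_\tau,\gamma]\to0$. Since $\gamma_\infty$ is semisimple, the map $G'\times Z_{G'}(\gamma_\infty)\to G'$, $(q,x)\mapsto qxq^{-1}$, is a submersion at $(1,\gamma_\infty)$. A local section gives $\gamma=qxq^{-1}$ for $\tau\ge\tau_0$, with $q\to1$, $\dot q\to0$ and $x\to\gamma_\infty$. The matrix $x$ commutes with $\gamma_\infty$, is close to it and has the same eigenvalues. Hence its semisimple part is $\gamma_\infty$.

Let $f$ solve $\dot f=-\psi_\tau f$ with $f(\tau_0)=q(\tau_0)$. Then $f^{-1}\gamma f=x(\tau_0)$, which gives (1). By uniqueness of the Jordan decomposition, $r=q^{-1}f$ commutes with $\gamma_\infty$, hence with $a$. Since $\dot r=-(a+o(1))r$, we get $\frac{d}{d\tau}(re^{\tau a})=o(1)\,re^{\tau a}$. Gronwall's inequality gives (2).

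By the Jacobson--Morozov theorem, $N$ belongs to a triple in $\fg'\cap\fg_p$. Its semisimple element has real eigenvalues, so an element of $Z_{G'}(\gamma_\infty)$ conjugates it into $\fm$. Multiplying $f$ on the right by this element gives (3), and preserves (1) and (2).
\end{proof}

For two hermitian metrics write $h'(v,w)=h(e^sv,e^sw)$, with $s$ self-adjoint, and put $\dist(h,h')=|s|$. This is the distance in the symmetric space $\mathrm{GL}(n,\C)/\mathrm U(n)$.

Let $\xi\in\fg_p\cap\fm$ be such that $N$ lies in the sum of the eigenspaces of $\ad\xi$ with positive eigenvalues. If $N=0$, any $\xi$ will do. On the bundle of the model consider
\[D_\xi=d_{A_\infty}+(a+\xi)\,d\tau+\Big(b-\frac1{2\pi}e^{-\tau\ad\xi}N\Big)d\theta .\]
This connection is flat, with holonomy $\gamma_\infty\exp N$ at $\tau=0$, so $f$ identifies it with $D$ over the end. Let $h_\xi$ be the $G$-metric on the end which corresponds to the metric of the model.

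The pair defined by $(D,h_\xi)$ converges exponentially, with all derivatives, to the model with triple $(k,a+\xi,b)$. Along the ray, the $h_\xi$-norm of $fv$ is $|e^{-\tau(a+\xi)}v|$. Both $h$ and $h_\xi$ have bounded $\psi$, so estimates along the ray extend to the whole end. Thus Lemma \ref{frame}(2) gives
\begin{equation}\label{near}
\dist(h,h_\xi)\le|\xi|\tau+o(\tau).
\end{equation}

\subsection{Filtered local systems}
A \emph{filtered local system} on $Y$ is a flat complex vector bundle with, at each end, a decreasing monodromy invariant filtration $F^r$, $r\in\R$, of the flat sections along the ray. A flat subbundle $W$ has degree $\sum_p\sum_r r\dim\mathrm{gr}^rW_p$. A filtered local system of degree zero is \emph{stable} if all its proper nonzero flat subbundles have negative degree. We use the following part of Simpson's correspondence.

\begin{theorem}[C.~Simpson \cite{Si90}]\label{simpson}
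A direct sum of stable filtered local systems of degree zero has a tame harmonic hermitian metric for which, at each end, $F^r$ is the space of flat sections of norm at most $e^{-r\tau+o(\tau)}$.
\end{theorem}

\section{Analytic estimates}

Let $h,h'$ be hermitian metrics on a flat bundle $(V,D)$ of rank $n$, related by $s$ as above. Let $\psi,\psi'$ be the self-adjoint parts of $D$ for the two metrics. In a conformal coordinate put $\dv\psi=\nabla_\tau\psi_\tau+\nabla_\theta\psi_\theta$, which vanishes when $h$ is harmonic. The isometry $e^s\colon(V,h')\to(V,h)$ carries $D$ to $D+B$, where
\[B=e^s\circ D\circ e^{-s}-D .\]
If $h$ and $h'$ are $G$-metrics, then $e^s$ is an isomorphism of the two $H$-bundles. So a bound on $B$ compares the two pairs modulo gauge, however large $s$ may be.

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $s$, and $B_{ij}$ the entries of $B$ in an orthonormal eigenbasis. For a smooth function $\eta\colon\R\to\R$ put
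\[Q_\eta=\sum_{i,j}\kappa_\eta(\lambda_i,\lambda_j)|B_{ij}|^2,\qquad \kappa_\eta(x,y)=\frac{\eta'(x)-\eta'(y)}2\coth\frac{x-y}2,\]
with $\kappa_\eta(x,x)=\eta''(x)$. We call $\eta$ \emph{admissible} if it is convex, $|\eta'|\le1$ and $\eta(0)=0$. In that case $Q_\eta\ge0$.

\begin{lemma}\label{identity}
For every smooth $\eta$,
\[\Delta\tr\eta(s)=Q_\eta+\tr\big(\eta'(s)(\dv\psi-\dv\psi')\big).\]
Consequently, for admissible $\eta$ and a compactly supported function $\chi\ge0$,
\begin{equation}\label{cut}
\int\chi\,Q_\eta\le\int\tr\eta(s)\,\Delta\chi+\sqrt n\int\chi\,\big(|\dv\psi|_h+|\dv\psi'|_{h'}\big).
\end{equation}
All the integrands are conformally invariant densities.
\end{lemma}

\begin{proof}
Both sides of the identity are continuous. We may therefore work on the dense open set where the multiplicities of the $\lambda_i$ are locally constant, in a smooth orthonormal eigenframe. Write $D=d+\Gamma$ and $D+B=d+\tilde\Gamma$, so that
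\[\tilde\Gamma_{ij}=e^{\lambda_i-\lambda_j}\Gamma_{ij}-\delta_{ij}\,d\lambda_i .\]
Put $u=\eta'(s)=\mathrm{diag}(u_i)$ and $\tilde\psi=e^s\psi'e^{-s}=\frac12(\tilde\Gamma+\tilde\Gamma^*)$. Then $d\tr\eta(s)=\tr(u\psi)-\tr(u\tilde\psi)$. Since $\tr([x,u]x)=0$ for every matrix $x$,
\[\dv\tr(u\psi)=\tr(u\dv\psi)+\sum_i\langle du_i,\mathrm{Re}\,\Gamma_{ii}\rangle+\frac12\sum_{i,j}(u_j-u_i)|\Gamma_{ij}|^2 .\]
The same formula holds for $\tilde\psi$ and $\tilde\Gamma$. On subtracting, the terms without $\dv$ give
\[\sum_i\eta''(\lambda_i)|d\lambda_i|^2+\frac12\sum_{i,j}(u_i-u_j)\big(e^{2(\lambda_i-\lambda_j)}-1\big)|\Gamma_{ij}|^2 .\]
This equals $Q_\eta$, because $e^{2x}-1=(e^x-1)^2\coth(x/2)$.
\end{proof}

\begin{proposition}\label{estimate}
Let $K$ be a compact connected Riemann surface with boundary, with a conformal metric. Suppose that $\int_KQ_\eta\le M\le1$ for every admissible $\eta$. Then
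\[\|B\|_{L^1(K)}\le C\sqrt M,\]
where $C$ depends only on $K$ and $n$.
\end{proposition}

\begin{proof}
Let $m_i$ be a median of the Lipschitz function $\lambda_i$ on $K$, and put $w_i=1+(\lambda_i-m_i)^2$. Take the admissible function with
\[\eta'(x)=\frac1{2n}\sum_i\arctan(x-m_i).\]
On $[\lambda_i-1,\lambda_i+1]$ we have $\eta''\ge1/(6nw_i)$. Since $\frac12\coth(x/2)\ge\max(\frac12,\frac1x)$ for $x>0$, it follows that
\begin{equation}\label{lower}
\kappa_\eta(\lambda_i,y)\ge\frac1{12nw_i}\quad\text{for all }y\in\R .
\end{equation}

Wherever $\lambda_i$ is differentiable, its derivative in a given direction is an eigenvalue of the block of $-B$ on the $\lambda_i$-eigenspace, evaluated in that direction. So $v_i=\operatorname{arcsinh}(\lambda_i-m_i)$ has median zero and satisfies $\int_K|dv_i|^2\le12nM$. By the Poincar\'e and Trudinger inequalities,
\[\int_Kw_i\le\int_Ke^{2|v_i|}\le C.\]
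Put $w=\sum w_i$. By \eqref{lower} and the Cauchy--Schwarz inequality,
\[\Big(\int_K|B|\Big)^2\le\int_Kw\int_K\frac{|B|^2}w\le CM.\qedhere\]
\end{proof}

From now on, fix a smooth function $\chi_0\colon\R\to[0,1]$ with $\chi_0=1$ on $(-\infty,\frac13]$ and $\chi_0(x)+\chi_0(1-x)=1$.

\section{Deforming the initial data}

The monodromies on the two sides of a node need not be conjugate, because their unipotent parts are unrelated. We remove these parts by deforming the solution until the algebras $\fg_p$ contain no nonzero nilpotent matrices.

\subsection{Balanced parabolic subalgebras}
Let $\fl\subset\fg$ be a self-adjoint algebraic subalgebra. Its minimal parabolic subalgebras form a compact manifold, on which the connected group with Lie algebra $\fl\cap\fh$ acts transitively. Let $\fb$ be one of them. Its nilradical $\fn$ is its orthogonal for the form $\tr(xy)$, and $\fa=\fb\cap\fm$ is maximal abelian in $\fl\cap\fm$. Define $\rho_\fb\in\fl\cap\fm$ by
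\begin{equation}\label{rho}
\tr(\rho_\fb y)=\tr(\pi_\fn\circ\ad y),\qquad y\in\fl\cap\fm,
\end{equation}
where $\pi_\fn$ is the projection of $\fl$ onto $\fn$, orthogonal for $\tr(xy^T)$.

The right side vanishes for $y=x+x^T$ with $x\in\fn$. Thus $\rho_\fb$ is the element of $\fa$ dual to the sum of the positive restricted roots, counted with multiplicity. In particular $\tr\rho_\fb=0$, the operator $\ad\rho_\fb$ is positive on $\fn$, and $\rho_{\fb^T}=-\rho_\fb$. The centralizer of $\rho_\fb$ in $\fl$ is $(\fb\cap\fh)\oplus\fa$, which consists of normal matrices.

The next proof combines a transversality count, of the kind used by P.~Belkale and S.~Kumar \cite{BK}, with the argument of G.~Kempf and L.~Ness \cite{KN}.

\begin{lemma}\label{balance}
Let $\fz,\fl_1,\dots,\fl_m$ be self-adjoint algebraic subalgebras of $\fg$, with $\fz\subset\fl_i$ for all $i$. Suppose that $m\ge2$, or that $\fz\cap\fm$ is central in $\fz$. Then there are minimal parabolic subalgebras $\fb_i\subset\fl_i$ such that
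\[\sum_i\tr(\rho_{\fb_i}y)=0\quad\text{for all }y\in\fz\cap\fm .\]
\end{lemma}

\begin{proof}
Let $Z$ be the connected group with Lie algebra $\fz$. It acts on the compact manifold $\mathcal F$ of tuples $(\fb_i)$. For $y\in\fz\cap\fm$, write $\fl_{i,\lambda}$ and $\fz_\lambda$ for the eigenspaces of $\ad y$, and $\fl_{i,\le r}=\bigoplus_{\lambda\le r}\fl_{i,\lambda}$.

\emph{Step 1: a transverse point.} As $y$ runs through a maximal abelian subspace of $\fz\cap\fm$, only finitely many parabolic subalgebras $\bigoplus_i\fl_{i,\le0}$ occur. Each of the corresponding connected groups has finitely many orbits $\mathcal O$ in $\mathcal F$, by the Bruhat decomposition. By Sard's theorem, some point $(\fb_i)$ is a regular value of all the action maps $Z\times\mathcal O\to\mathcal F$. Every element of $\fz\cap\fm$ is conjugate under $Z\cap H$ into the chosen abelian subspace. So, for every $y\in\fz\cap\fm$, the map
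\begin{equation}\label{onto}
\fz\longrightarrow\bigoplus_i\fl_i/(\fb_i+\fl_{i,\le0})
\end{equation}
is surjective.

\emph{Step 2: the slopes.} Let $\omega_i$ span the top exterior power of the nilradical $\fn_i$ of $\fb_i$. The function
\[\Psi(g)=\sum_i\log|\Ad(g)\omega_i|\]
is convex on the symmetric space $(Z\cap H)\backslash Z$. Fix $y$, and let $n_{i,\lambda}$ be the dimensions of the graded pieces of $\fn_i$ for the filtration $\fl_{i,\le\lambda}$. The slope of $\Psi(e^{ry})$ as $r\to\infty$ is $\mu=\sum_{i,\lambda}\lambda n_{i,\lambda}$.

The limit of $\Ad(e^{ry})\fb_i$ is a minimal parabolic subalgebra normalized by $y$, hence containing $y$. Its nilradical is the graded space of $\fn_i$. Therefore $\dim\fl_{i,\lambda}=n_{i,\lambda}+n_{i,-\lambda}$ for $\lambda\ne0$. With the notation $w(\fl)=\sum_{\lambda>0}\lambda\dim\fl_\lambda$, this gives
\[\mu=\sum_iw(\fl_i)-2\sum_i\sum_{\lambda>0}\lambda\,n_{i,-\lambda}.\]

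For $r\ge0$, the space $\fl_i/(\fb_i+\fl_{i,\le r})$ is dual to $\fn_i\cap\fl_{i,<-r}$. By \eqref{onto}, the quotient $\fz/\fz_{\le r}$ maps onto the direct sum of these spaces, so
\[\sum_i\sum_{\lambda>r}n_{i,-\lambda}\le\sum_{\lambda>r}\dim\fz_\lambda .\]
Integrating over $r>0$ yields $\sum_i\sum_{\lambda>0}\lambda n_{i,-\lambda}\le w(\fz)$. Since $w(\fl_i)\ge w(\fz)$, we get $\mu\ge(m-2)\,w(\fz)$. Under either hypothesis, $\mu\ge0$.

\emph{Step 3: a balanced point.} For $\varepsilon>0$, add to $\Psi$ the distance from the base point multiplied by $\varepsilon$. The sum is convex, with positive slope along every ray from that point, so it attains a minimum at some $g_\varepsilon$. There $|d\Psi|\le\varepsilon$. By \eqref{rho}, the derivative of $\Psi(e^{ry}g)$ at $r=0$ is $\sum_i\tr(\rho_{\Ad(g)\fb_i}y)$. Any limit point in $\mathcal F$ of $(\Ad(g_\varepsilon)\fb_i)$, as $\varepsilon\to0$, has the required property.
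\end{proof}

For components with only one end, we arrange the second hypothesis of the lemma as follows.

\begin{lemma}\label{oneend}
A tame solution over a component $Y$ of positive genus is a limit of tame solutions with the same triples, for which $\fz\cap\fm$ is central in $\fz$.
\end{lemma}

\begin{proof}
Let $y$ be a regular element of a maximal abelian subspace $\fa\subset\fz\cap\fm$, and let $\omega\neq0$ be a real harmonic $1$-form on the compactification of $Y$. Then $(A,\psi+\varepsilon y\omega)$ is a tame solution with the same triples.

Write an $A$-parallel section of $P(\fg)$ as $x_0+x_1$, with $x_0\in\fz$ and $x_1\perp\fz$. The brackets with $\psi$ and $y$ preserve $\fz$ and its pointwise orthogonal complement. So $x_0+x_1$ commutes with $\psi+\varepsilon y\omega$ exactly when $[x_0,y]=0$ and $[x_1,\psi+\varepsilon y\omega]=0$. The map $x_1\mapsto[x_1,\psi]$ is injective on a finite dimensional space, so for small $\varepsilon$ the second condition forces $x_1=0$. The new algebra $\fz$ is thus the centralizer of $y$ in the old one. Its symmetric part is $\fa$, which is central in it.
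\end{proof}

\subsection{Removing the nilpotent parts}

\begin{proposition}\label{deform}
Let $\bs$ be a non-resonant tame solution over a component $Y$, with triples $(k_p,a_p,b_p)$. Suppose that $Y$ has at least two ends, or that $\fz\cap\fm$ is central in $\fz$. Then there are minimal parabolic subalgebras $\tilde\fb_p\subset\fg_p$, and tame solutions $\bs_\varepsilon$ converging to $\bs$ as $\varepsilon\searrow0$, whose triples are $H$-conjugate to
\[(k_p,\;a_p+\varepsilon\xi_p,\;b_p),\qquad \xi_p=\rho_{\tilde\fb_p}.\]
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $\xi_p$.} Use the frames of Lemma \ref{frame}. The semisimple element of the $\mathfrak{sl}_2$-triple of $N_p$ grades $\fg_p$. Let $\fl_p$ be the part of degree zero, and $\fu_p\ni N_p$ the part of positive degree. The algebra $\fz$ commutes with the $\mathfrak{sl}_2$-triple, so $\fz\subset\fl_p$. As $\fz$-modules, the parts of degrees $j$ and $-j$ are both isomorphic and dual to each other. Hence $\tr(\ad y|_{\fu_p})=0$ for $y\in\fz$.

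Choose $\fb_p\subset\fl_p$ by Lemma \ref{balance}, and put $\tilde\fb_p=\fb_p\oplus\fu_p$. This is a minimal parabolic subalgebra of $\fg_p$, and its nilradical contains $N_p$. By \eqref{rho}, we have $\sum_p\tr(\xi_py)=0$ for $y\in\fz\cap\fm$. The projection $\mathfrak{gl}(n,\C)\to\fg$ defined by the form $\mathrm{Re}\tr(xy)$ is $G$-equivariant and commutes with adjoints. So it takes hermitian elements of $\cA$ into $\fz\cap\fm$. Therefore
\begin{equation}\label{balanced}
\sum_p\tr(\xi_p\pi)=0\quad\text{for every hermitian }\pi\in\cA .
\end{equation}

\emph{Step 2: a polystable filtered local system.} In the frame $f$ at $p$, let $F^r$ be the sum of the eigenspaces of $a_p+\varepsilon\xi_p$ with eigenvalues $\ge r$. This filtration is invariant under $\gamma_\infty\exp N_p$.

For a hermitian matrix $x$ and a subspace $W\subset\C^n$, let $\wt_x(W)$ be the least eigenvalue of $x$ which occurs in a generator of $\bigwedge^{\mathrm{top}}W$. This is $\sum r\dim\mathrm{gr}^rW$ for the filtration defined by $x$. If $\pi_W$ is the orthogonal projection, then $\wt_x(W)\le\tr(x\pi_W)$, with equality exactly when $x$ preserves $W$.

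Now let $W\subset V|_Y$ be a flat subbundle. Its space of flat sections $W_p$ is invariant under $\gamma_\infty$, hence under $a_p$. So the degree of $W$ is
\[\deg_\varepsilon W=\deg_0W+\varepsilon\sum_p\wt_{\xi_p}(W_p),\qquad\deg_0W=\sum_p\tr(a_p|_{W_p}).\]

Let $\pi$ be the $h$-orthogonal projection onto $W$, and $w$ a local flat generator of $\bigwedge^{\mathrm{top}}W$. Then $d\log|w|=-\tr(\pi\psi)$. The formula for $\dv\tr(u\psi)$ in the proof of Lemma \ref{identity}, applied with $u=\pi$, gives $\Delta\log|w|=\frac12|D\pi|^2$. By Lemma \ref{frame}, we have $\log|w|=-\tau\tr(a_p|_{W_p})+o(\tau)$ at $p$. The mean of $\partial_\tau\log|w|$ over a circle is monotone in $\tau$, so it tends to $-\tr(a_p|_{W_p})$. Stokes' theorem now shows that $\deg_0W\le0$, with equality exactly when $D\pi=0$. Separating hermitian and skew-hermitian parts, we see that $D\pi=0$ means $\pi\in\cA$.

The function $\deg_0$ takes finitely many values, and the $\wt_{\xi_p}$ are bounded. So for small $\varepsilon$, independent of $W$, the inequality $\deg_0W<0$ implies $\deg_\varepsilon W<0$. Suppose that $\deg_0W=0$. Then $\pi\in\cA$ has the same matrix in the frames $f$ as in the radial gauge, and \eqref{balanced} gives $\deg_\varepsilon W\le0$. Equality holds exactly when every $\xi_p$ commutes with $\pi$, and then $V=W\oplus W^\perp$ as filtered local systems. In particular $\deg_\varepsilon V=0$. By induction on the rank, $V$ is a direct sum of stable filtered local systems of degree zero.

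\emph{Step 3: a harmonic $G$-metric.} Let $h'$ be the metric given by Theorem \ref{simpson}. Evaluating it on an eigenbasis of $a_p+\varepsilon\xi_p$ gives $h'\le e^{o(\tau)}h_{\varepsilon\xi_p}$ at $p$. Recall that a subharmonic function on $Y$ which is at most $o(\tau)$ on the ends extends across the punctures, and so is constant. Since $\tr\xi_p=0$, this applies to the harmonic function $\log(\det h'/\det h)$. Together with the upper bound, this proves
\begin{equation}\label{adapted}
\dist(h',h_{\varepsilon\xi_p})=o(\tau).
\end{equation}

The subspace $G/H\subset\mathrm{GL}(n,\C)/\mathrm U(n)$ is closed and totally geodesic, so the distance from $h'$ to it is a subharmonic function on $Y$. By \eqref{adapted} it is a constant $r_0$. Let $h^\varepsilon$ be the nearest point projection of $h'$, which is a $G$-metric. On a disk in $Y$, let $h''$ be the harmonic map to $G/H$ with the boundary values of $h^\varepsilon$. The subharmonic function $\dist(h',h'')$ is at most $r_0$, so $h''=h^\varepsilon$ by uniqueness of nearest points. Hence $h^\varepsilon$ is harmonic, and defines a solution $\bs_\varepsilon$.

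Lemma \ref{identity}, applied to $h^\varepsilon$ and $h'$ with $\eta(x)=x^2$, gives $B=0$. So $\bs_\varepsilon$ is tame. Also \eqref{adapted} holds for $h^\varepsilon$.

\emph{Step 4: the triples.} Apply \eqref{cut} to $h^\varepsilon$ and $h_{\varepsilon\xi_p}$ on the end $p$. Use a cut-off $\chi(\tau)$ supported in $[R/2,2R]$, equal to $1$ on $[R,R+1]$, with $|\chi''|\le CR^{-2}$. Since $|\tr\eta(s)|\le\sqrt n|s|=o(\tau)$, and the divergence term decays exponentially, the right side tends to zero as $R\to\infty$, uniformly in admissible $\eta$. By Proposition \ref{estimate}, the $L^1$-distance modulo gauge between the two pairs on $[R,R+1]\times S^1$ tends to zero. Both pairs converge to their models. As in Lemma \ref{weak}, these models are isomorphic, which identifies the triple of $\bs_\varepsilon$.

\emph{Step 5: convergence.} By \eqref{near} and \eqref{adapted}, we have $\dist(h,h^\varepsilon)\le C\varepsilon\tau+o(\tau)$, with $C$ independent of $\varepsilon$. Apply \eqref{cut} to $h$ and $h^\varepsilon$, with $\chi=\chi_0(\tau/R)$ on the ends and $\chi=1$ elsewhere. Letting $R\to\infty$ gives $\int_YQ_\eta\le C\varepsilon$ for all admissible $\eta$. By Proposition \ref{estimate}, $\bs_\varepsilon\to\bs$.
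\end{proof}

\section{Gluing theorems}

\subsection{Gluing flat bundles}
Let $\Lambda\subset\pi_1(H)$ be a finite subgroup. Call a solution $\bs$ over $X^\times$ \emph{$\Lambda$-smoothable} if, for every small $t$, there are a coset $\cT_t$ of $\Lambda$ and solutions $\bs_{t,d}$ over $X_t$, one of each type $d\in\cT_t$, such that
\[\max_{d\in\cT_t}\delta(\bs,\bs_{t,d})\to0\quad\text{as }t\to0 .\]
This property is preserved by rotations. For fixed $\Lambda$ it passes to limits, by a diagonal argument.

\begin{proposition}\label{glue}
Let $\bs$ be a non-resonant tame solution over $X^\times$ which admits a matching, and suppose that $N=0$ at every end. Then $\bs$ is $\Lambda$-smoothable, for the group $\Lambda$ of \S\ref{match}.
\end{proposition}

\begin{proof}
By \S\ref{frames} with $\xi=0$, the flat $G$-bundle on each end is identified with that of the model, and $\dist(h,h_0)=o(\tau)$. Fix a matching $c$ and values of $\log t_e$. Translations of the cylinder lift to the models by $A_\infty$-parallel transport. So $c_e$ gives an isomorphism of the two models covering $\zeta\mapsto-\zeta-\log t_e$, which preserves the flat connections and the model metrics.

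These isomorphisms glue the flat bundle over $U_t$ to a flat $G$-bundle over $X_t$. As $c$ varies, its type runs through a coset of $\Lambda$. On $\Omega_e$ the metric $h$ gives two metrics $h_\pm$, and
\[r_e:=\sup_{\Omega_e}\dist(h_+,h_-)=o(T_e),\]
uniformly in all the choices.

Let $h'$ be any $G$-metric on the glued bundle. Pull it back to $U_t$, and apply \eqref{cut} to $h$ and $h'$, with $\chi=\chi_0(\tau/T_e)$ on the ends and $\chi=1$ elsewhere. Let $s_\pm$ relate $h_\pm$ to $h'$. Since $\chi_0''(1-x)=-\chi_0''(x)$,
\[\int_{U_t}\tr\eta(s)\,\Delta\chi=\sum_eT_e^{-2}\int_{\Omega_e}\chi_0''(\tau/T_e)\big(\tr\eta(s_+)-\tr\eta(s_-)\big),\]
where $\tau$ is the coordinate at $e^+$. By the min-max principle, the ordered eigenvalues of $s_+$ and $s_-$ differ by at most $r_e$. Hence, for all admissible $\eta$,
\begin{equation}\label{total}
\int_{U_t}\chi\,Q_\eta\le C\sum_e\frac{r_e}{T_e}+\sqrt n\int_{X_t}|\dv\psi'|_{h'} .
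\end{equation}

If the glued bundle has reductive holonomy, take $h'$ harmonic. By Proposition \ref{estimate}, the resulting solution is within $L^1$-distance $C_j(\sum r_e/T_e)^{1/2}$ of $\bs$ on $K_j$, modulo gauge, once $t$ is small.

In general, the closure of the conjugacy class of the holonomy contains a reductive representation. So there are flat connections $D_i$, all isomorphic to the glued one, which converge smoothly to a flat connection $D'$ with a harmonic $G$-metric $h'$. Apply \eqref{total} to $(D_i,h')$. The last term tends to zero as $i\to\infty$. Thus the solution $(D',h')$, which has the same type, satisfies the same estimate on $K_j$.
\end{proof}

\subsection{Solutions on long necks}

\begin{proposition}\label{necessary}
Let $t_j\to0$, and let $\bs_j$ be solutions over $X_{t_j}$ converging to $\bs$. Then $\bs$ is tame and admits a matching, and the type of $\bs_j$ lies in $\cT$ for large $j$.
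\end{proposition}

\begin{proof}
By the maximum principle, $|\psi_j|$ is uniformly bounded on the necks. So $\psi$ is bounded on the ends, and $\bs$ is tame.

Fix a neck $[0,T]\times S^1$, with $T=T(j)\to\infty$. The function $\int|\psi_j|^2d\theta$ is convex and bounded, so its derivative is $O(1/R)$ on $[R,T-R]$. By \eqref{bochner} and the interior bounds, $|\nabla\psi_j|+|F_{A_j}|$ tends to zero on $[R,T-R]\times S^1$ as $R\to\infty$, uniformly in $j$.

In a frame parallel along $\theta=0$, let $x_j(\tau)\in H\times\fm\times\fm$ consist of the holonomy of $A_j$ around the circle at height $\tau$ and the two components of $\psi_j$. Let $(k',a',b')$ be a limit of points $x_j(\tau_j)$ with $j$, $\tau_j$ and $T-\tau_j$ tending to infinity. It is a commuting triple.

For each rotation of $\bs_j$, the characteristic polynomial of the flat holonomy around the neck does not depend on $\tau$. Computing it at $\tau=0$ and at $\tau=\tau_j$, we find that
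\[k'\exp\big(-2\pi(b'\cos\alpha-a'\sin\alpha)\big)\quad\text{and}\quad k_+\exp\big(-2\pi(b_+\cos\alpha-a_+\sin\alpha)\big)\]
have the same eigenvalues for every $\alpha$. So $k',a',b'$ have the same eigenvalues as $k_+,a_+,b_+$ respectively.

The commuting triples with these eigenvalues form finitely many $H$-orbits. Indeed, $(a',b')$ can be conjugated into a fixed maximal abelian subspace of $\fm$, where there are finitely many possibilities. The compact group $Z_H(a',b')$ has finitely many conjugacy classes with given eigenvalues, because each of its elements is conjugate into one of finitely many abelian subgroups.

Take $R$ large, and then $j$ large. By the above, the path $x_j|_{[R,T-R]}$ stays in an arbitrarily small neighborhood of this finite union of compact orbits. It starts near $x_+=(k_+,a_+,b_+)$, so it stays near the orbit of $x_+$. It ends near the orbit of $(k_-^{-1},-a_-,-b_-)$. The two orbits therefore coincide, and a matching exists.

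Finally, choose a path $y(\tau)$ in $H$, with $y(R)=1$, such that $x_j(\tau)$ is close to $y(\tau)x_+y(\tau)^{-1}$. Transport the frame $y(\tau)$ around each circle, and correct by the small discrepancy between the holonomy and $k_+$. This identifies the bundle of $\bs_j$ over $[R,T-R]\times S^1$ with that of the model at $e^+$. At $\tau=R$ the identification is uniformly close to the one given by the radial gauge. At $\tau=T-R$ it is uniformly close to the one given by the radial gauge at $e^-$, composed with a matching and a translation of the model. Uniformly close clutching functions are homotopic, so the type of $\bs_j$ is $d(c)$ for some matching $c$.
\end{proof}

\subsection{The smoothing theorem}

\begin{theorem}\label{main}
Suppose that no component of $X^\times$ is a once-punctured sphere. Let $\bs$ be a solution of the $G$-Hitchin equations over $X^\times$, and let $d\in\pi_1(H)$. The following are equivalent.
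\begin{enumerate}
\item For some sequence $t_j\to0$, there are solutions of type $d$ over $X_{t_j}$ converging to $\bs$.
\item For all small $t$ there are solutions of type $d$ over $X_t$, converging to $\bs$ as $t\to0$.
\item The solution $\bs$ is tame and admits a matching $c$ with $d(c)=d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{necessary}. Assume (3), and let $\Lambda$ be the group attached to $\bs$ in \S\ref{match}. It suffices to show that $\bs$ is $\Lambda$-smoothable, because Proposition \ref{necessary} then forces $\cT_t=\cT$ for small $t$.

Rotations do not change the matchings or the groups $H_e$, so we may assume that $\bs$ is non-resonant. A component with one end has positive genus. By Lemma \ref{oneend}, we may therefore assume that Proposition \ref{deform} applies to every component. Use it with the same $\varepsilon$ on all of them. It remains to show that $\bs_\varepsilon$ is $\Lambda$-smoothable.

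At a node, $\Ad(c_e)$ maps $\fg_{e^+}$ onto $\fg_{e^-}$. Since $-\rho_\fb=\rho_{\fb^T}$, it maps $-\xi_{e^+}$ to $\rho_{\fb'}$ for some minimal parabolic subalgebra $\fb'\subset\fg_{e^-}$. The identity component $H_e^0$ is transitive on the minimal parabolic subalgebras of $\fg_{e^+}$. After multiplying $c_e$ by an element of $H^0_e$, we thus have $\Ad(c_e)(-\xi_{e^+})=\xi_{e^-}$. So $\bs_\varepsilon$ admits a matching.

By the same transitivity, the stabilizer of $\xi_{e^+}$ in $H_e$ meets every component of $H_e$. So the group attached to $\bs_\varepsilon$ is again $\Lambda$.

As $a_p$ is a polynomial in $b_p$, the centralizer of $(k_p,a_p+\varepsilon\xi_p,b_p)$ in $\fg$ is the centralizer of $\xi_p$ in $\fg_p$. It contains no nonzero nilpotent matrix, and it is unchanged by rotations. Hence a non-resonant rotation of $\bs_\varepsilon$ has $N=0$ at every end, and Proposition \ref{glue} applies to it.
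\end{proof}

Together with Proposition \ref{necessary}, this proves Theorem \ref{B}.

\subsection{Exact gluing}

\begin{theorem}\label{exact}
Let $G$ be semisimple, and let $X$ have arithmetic genus $g\ge2$. Let $(E,\Phi)$ be the Higgs bundle of a tame solution over $X^\times$ with a matching $c$, and suppose that $\Phi$ is semisimple outside a discrete set. The following are equivalent.
\begin{enumerate}
\item For some $t$, there is a $G$-Higgs bundle over $X_t$ which is isomorphic to $(E,\Phi)$ outside the closures of the necks.
\item The eigenvalues of $\varphi$ are constant on every end.
\item For every $t$ with $0<|t_e|<1$, there is a polystable $G$-Higgs bundle over $X_t$, of type $d(c)$, whose pullback to $U_t$ is isomorphic to $(E,\Phi)|_{U_t}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1). Assume (1). The functions $\tr\varphi^j$ on the two ends at $e$ extend holomorphically to the disks. By the identity theorem they agree on the neck, up to the sign $(-1)^j$. They thus define a holomorphic function on $\mathbb P^1$, which is constant. This gives (2). Now assume (2), and fix $t$.

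\emph{Step 1: gluing the Higgs bundles.} At a node put $S=\frac12(a_+-ib_+)$, a semisimple element of $\fm^\C$. Let $J$ be its centralizer in $H^\C$, with Lie algebra $\fj$. On the end $e^+$, the field $\varphi$ is annihilated by a fixed polynomial with simple roots, generically and hence everywhere. The semisimple elements of $\fm^\C$ with given eigenvalues form finitely many closed $H^\C$-orbits \cite{KR}. Since $\varphi\to S$ along the ray, $\varphi$ takes its values in the orbit of $S$.

The frames in which $\varphi=S$ form a holomorphic principal $J$-bundle over this end. Over $e^-$ use the frames in which $\varphi=-S$. By Lemma \ref{limit} and the matching, these bundles join to a topological $J$-bundle $\hat Q$ over the annulus of $\hat X$ formed by the two compactified ends.

The two inclusions of $\Omega_e$ into this annulus are homotopic. A homotopy gives an isomorphism between the two pullbacks of $\hat Q$. By Grauert's Oka principle, every continuous isomorphism of holomorphic principal bundles over a Stein manifold is homotopic to a holomorphic one \cite{Gr}, \cite[Chapter 5]{Fo}. Gluing with such isomorphisms gives a $G$-Higgs bundle over $X_t$ with the required pullback. As a topological bundle with $J$-reductions on the necks, it corresponds to the bundle on $\hat X$ under a homeomorphism $X_t\to\hat X$ which is the identity outside the necks. In particular its type is $d(c)$.

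Call a holomorphic subbundle $\fp$ of the glued bundle $E(\fg^\C)$ \emph{compatible} if its fibers are $\Theta$-stable parabolic subalgebras containing the values of $\Phi$. Let $\cJ\subset E(\fh^\C)$ be the kernel of the sheaf map $\ad\Phi$. It is a subbundle, with fiber $\fj$ over each neck. We shall use the following consequence of the semisimplicity of $\ad S$ and of $\Theta S=-S$:
\begin{itemize}
\item[$(*)$] if $\fp_0\ni S$ is a $\Theta$-stable parabolic subalgebra, then the $\Theta$-fixed elements of $\fg^\C/\fp_0$ which are killed by $\ad S$ form the image of $\fj$.
\end{itemize}

\emph{Step 2: compatible subbundles containing $\cJ$.} The $\Theta$-stable parabolic subalgebras containing $\fj$ and $S$ form a projective variety $\Pi$. By $(*)$ its tangent spaces vanish, so it is finite. Over a neck, a compatible $\fp\supset\cJ$ is therefore a section of a finite covering with fiber $\Pi$. It extends uniquely from $U_t$ to a holomorphic $\ad\Phi$-invariant subbundle over $X^\times$. By Step 1 this extends to a subbundle over $\hat X$, of the same degree as $\fp$.

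On the ends, the orthogonal projection $\pi$ onto this subbundle is locally a smooth $H$-equivariant function of $\varphi$. By Lemma \ref{limit}, the induced connections converge on the circles at infinity, and the matching identifies their limits. Hence $\deg\fp$ is the integral of the first Chern form over $X^\times$. The Chern--Weil formula for an invariant subbundle of a solution \cite[Lemma 3.2]{Si88} gives
\begin{equation}\label{CW}
\deg\fp=-C\int_{X^\times}\big(|\bar\partial_A\pi|^2+|[\ad\Phi,\pi]|^2\big)\le0,\qquad C>0 .
\end{equation}

\emph{Step 3: a generic gluing.} We claim that the isomorphisms of Step 1 can be chosen so that a compatible $\fp$ contains $\cJ$ whenever all $\ad\Phi$-invariant subbundles of $E(\fg^\C)/\fp$ have degree $\le0$.

Since $U_t$ is Stein, the Mayer--Vietoris sequence shows that $\bigoplus_eH^0(\Omega_e,\cJ)$ maps onto $H^1(X_t,\cJ)$. Choose a finite dimensional subspace $L$ which still maps onto it. For $\beta\in L$, compose the gluing isomorphisms with $\exp\beta$. This preserves their homotopy classes, and gives a holomorphic family $(E_\beta,\Phi_\beta)$ which is constant over $U_t$. Differentiating the gluing isomorphisms gives maps $L\to H^1(X_t,\cJ_\beta)$. These are the fibers of a morphism from a trivial bundle on $L$ to a coherent direct image sheaf. By Nakayama's lemma they remain surjective for $\beta$ near $0$.

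The pairs $(\beta,\fp)$ with $\fp$ compatible are parametrized by a relative Douady space, which has countable topology \cite{Fu}. It is thus a countable union of complex manifolds. By Sard's theorem, some $\beta$ near $0$ is a regular value of the projections of all these manifolds to $L$. Fix this $\beta$, and drop it from the notation. Every compatible $\fp$ now extends to a holomorphic family over a neighborhood of $\beta$.

Let $\cK$ be the kernel of $\ad\Phi$ on the $\Theta$-fixed part of $E(\fg^\C)/\fp$. Over $U_t$, the derivative of the family $\fp$ in any direction of $L$ is a holomorphic section of $\cK$. On each neck its two determinations differ by the image of the derivative of the gluing isomorphism. So the composite
\[L\to H^1(X_t,\cJ)\to H^1(X_t,\cK)\]
is zero. By $(*)$ the map $\cJ\to\cK$ has torsion cokernel, so the composite is also surjective. Hence $H^1(X_t,\cK)=0$, and Riemann--Roch gives $\deg\cK\ge(g-1)\operatorname{rk}\cK$. Under the hypothesis of the claim $\deg\cK\le0$. So $\cK=0$, which means that $\cJ\subset\fp$.

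\emph{Step 4: polystability.} Suppose that the Higgs vector bundle $(E(\fg^\C),\ad\Phi)$ is not semistable. Let $\fp$ be the part of its Harder--Narasimhan filtration with slopes $\ge0$, so that $\deg\fp>0$. Tensor products of semistable Higgs bundles are semistable \cite[Corollary 3.8]{Si92}, so the filtration respects the bracket. Thus $\fp$ is a subalgebra whose Killing orthogonal is an ideal of $\fp$ consisting of nilpotent elements. It is therefore parabolic, as in \cite[\S10]{AB}.

The subbundle $\fp$ is $\Theta$-stable, because $\Phi$ and $-\Phi$ have the same invariant subbundles. It is normalized by $\Phi$, and so contains it. The quotient has negative slopes, so $\cJ\subset\fp$ by Step 3. This contradicts \eqref{CW}.

It follows that, for a reduction as in \S\ref{stab}, all the $F_\lambda$ have degree $\le0$. So the reduction has degree $\ge0$. Suppose that its degree is zero. Then $\fp=F_0$ has degree zero, and the quotient by it is semistable of degree zero. Again $\cJ\subset\fp$. By \eqref{CW}, over $U_t$ the subbundle $\fp$ is $A$-parallel and contains both $\Phi$ and $\Phi^*$.

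The hermitian section conjugate to $s$ which defines the reduction over $U_t$ is then parallel, hence holomorphic, and it commutes with $\Phi$. On a neck, its two determinations are sections of $\cJ$ defining the same filtration. They therefore differ by a section of $\cJ\cap\fp^\perp\subset\cJ\cap\cJ^\perp$. This is zero, since the Killing form is nondegenerate on $\fj$. So the section descends to $X_t$, and the glued Higgs bundle is polystable.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 1.1]{Ky1}, the field $\varphi$ is a constant diagonal matrix near each puncture and the models are opposite, so Theorem \ref{exact} applies. If $S$ is regular in $\fg^\C$, as is the residue $\mathrm{diag}(3C,C,-3C,-C)$ used there, every parabolic subalgebra containing $S$ contains $\fj$. Step 3 is then unnecessary, and every gluing from Step 1 is polystable.
\end{remark}

\section{Topological invariants}

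The additivity of degrees proved in \cite{Ky1} holds for all the bundles constructed above, and for every other smoothing.

\begin{corollary}
Let $\bs$ be a tame solution over $X^\times$ which admits a matching, and let $\nu\colon H\to\mathrm U(1)$ be a character. For every $d\in\cT$, the line bundle associated by $\nu$ to an $H$-bundle of type $d$ has degree
\[\frac i{2\pi}\int_{X^\times}\nu_*F_A .\]
In particular, this is the eventual degree for any sequence of solutions over curves $X_{t_j}$ converging to $\bs$.
\end{corollary}

\begin{proof}
A matching identifies the limiting connections, so the Chern--Weil formula on $\hat X$ has no boundary terms. The last assertion follows from Proposition \ref{necessary}.
\end{proof}

For $G=\mathrm{Sp}(2r,\R)$ and $\nu=\det$, the integrals over the components are the parabolic Toledo invariants. So every smoothing of maximal data is maximal, whatever their residues. The set $\cT$ can have more than one element. For instance, if $G=\mathrm{SO}(3)$ and $k=\mathrm{diag}(1,-1,-1)$ at some node, then $\Lambda=\mathbb Z/2$, and both values of $w_2$ occur.

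\begin{example}\label{cone}
Let $G=\mathrm{SO}_0(2,1)$. Take a closed hyperbolic surface with one cone point, of angle $\vartheta\in(0,\pi)$. Its developing map is holomorphic, hence harmonic, and defines a solution with nilpotent Higgs field. The triple is $(k,0,0)$, where $k$ is a rotation of angle $\vartheta$. Join two copies of this surface at their cone points. The elements $k$ and $k^{-1}$ are conjugate in $\mathrm{SO}(3)$ but not in $H=\mathrm{SO}(2)$. By Theorem \ref{B}, this solution is a limit of $\mathrm{SO}(3,\C)$-solutions, but not of $\mathrm{SO}_0(2,1)$-solutions.
\end{example}

\begin{example}\label{cusp}
For the same group, let $X$ consist of curves $X_1,X_2$ of genera $g_1,g_2\ge1$ meeting at one node. Take the solution given by the complete hyperbolic metric on the punctured curve $X_1$, and the trivial solution on $X_2$. Both triples are $(1,0,0)$. The flat bundles cannot be glued, since the monodromy is parabolic on one side and trivial on the other. Nor can the Higgs bundles, since $\Phi$ vanishes identically on one side only. By Theorem \ref{main}, this solution is nevertheless a limit of smooth solutions, whose Euler number has absolute value $2g_1-1$.
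\end{example}

\noindent\textbf{Final remarks.}
Example \ref{cusp} shows that generic semisimplicity cannot be omitted from Theorem \ref{exact}. We have not determined when Higgs fields that are not generically semisimple can be glued exactly; Theorem \ref{main} applies to them without restriction. The same example with $g_2=0$ shows that the hypothesis on $X$ in Theorem \ref{main} is needed. In that case the loop around the neck is contractible in $X_t$, so a parabolic monodromy cannot arise in the limit.

\end{document}
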